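# A short proof that infinite chess has a position of value $\omega^4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an explicit computable position in infinite chess with game value exactly $\omega^4$. It is defined by four placement rules and verified by checking one mate in two and one mate in one. Changing only which pawns are omitted from a square grid gives every countably infinite ordinal value.

## 1. Introduction

Evans and Hamkins [2] constructed an infinite chess position of value $\omega^3$. By embedding well-founded trees, they also realized every countable ordinal in three-dimensional chess. Evans, Hamkins and Perlmutter [3] improved the two-dimensional bound as follows.

**Theorem 1.** *There is a position in infinite chess with game value $\omega^4$. The position is computable and involves infinitely many pieces.*

Their position combines rook towers, bishop cannons, gateway terminals and a throne room. Their proof describes a main line and then examines about a dozen kinds of deviation from it.

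The strongest known results are due to Bolan and Tsevas [1], who realize every countable ordinal on the two-dimensional board in two ways. Their first construction is computable and simulates arbitrary open games with draws. In it, bishops chase each other through a tree of nodes, and passing through one node takes a forced sequence of fourteen moves. Their second construction uses only kings and pawns, and simulates an auxiliary game by zugzwang in a binary tree of pawn chains.

**What is new.** We give a new position and a short, self-contained proof of Theorem 1. The simplification has three sources.

- Each step down the ordinals takes one move by each player. A rook moves and a bishop captures it, and the bishop's departure frees the next rook. A node thus consists of two pieces.
- Leaving the main line allows the opponent to mate within three moves. There are no long races or zugzwangs to analyze, and the nodes need not be deadlocked.
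- The exact value follows from a single induction.

At no extra cost, the proof gives the following more general statement, whose conclusions are due to Bolan and Tsevas.

**Theorem 2.** *Every countably infinite ordinal $\alpha$ is the value of a position in infinite chess. If $\alpha$ is a computable ordinal, the position can be taken to be computable.*

We do not reprove their simulation of two-player games or their restriction to kings and pawns.

We borrow some ideas, although we use no earlier results. Making Black descend a well-founded structure, and using the capture of one rook to release the next, go back to [2]. Letting paths cross as empty lines, and forcing captures by threats of mate along a line to the king, are ideas of [1].

### Conventions

The board is $\mathbb Z^2$. A *file* has constant $x$ and a *rank* has constant $y$. White pawns move up and black pawns move down. There is no promotion, castling or double pawn step. Stalemate and infinite play are draws. A position is *computable* if the content of a square is a computable function of its coordinates.

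The game value $v$ is defined by the usual recursion [2, 3].

- If Black is checkmated, the value is $0$. Other terminal positions have no value.
- If White is to move and can move to a position with a value, the value is $\beta+1$, where $\beta$ is the least such value.
- If Black is to move, has a legal move, and can move only to positions with values, the value is the supremum of those values.

In particular, a position in which Black can mate at once has no value.

## 2. The position

Fix a countably infinite ordinal $\alpha$. Put $\alpha_1=\alpha$, and let $\alpha_2,\alpha_3,\dots$ list the ordinals below $\alpha$, each infinitely often. For $\alpha=\omega^4$ we use

$$
\alpha_j=\omega^3\cdot a+\omega^2\cdot b+\omega\cdot c+d\qquad(j\ge2),\tag{1}
$$

where $a,b,c,d$ are the exponents of $2,3,5,7$ in the prime factorization of $j$.

Write $i\to j$ if $i<j$ and $\alpha_j<\alpha_i$. Every ordinal below $\alpha_i$ equals $\alpha_j$ for some $j>i$, so

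$$
\alpha_i=\sup\{\alpha_j+1: i\to j\},\tag{2}
$$

with $\sup\varnothing=0$. Call the files $x=4,8,12,\dots$ *open*. The *targets* are the squares

$$
t_{ij}=(4^j-4^i,\;4^i)\qquad\text{for } i\to j.
$$

Thus $t_{ij}$ lies on an open file, at the point where the rank $y=4^i$ meets the diagonal $x+y=4^j$.

The position $P$ has Black to move and contains exactly the following pieces.

**(A) The wall.** White pawns occupy $(x,1)$ and $(x,2)$ on every file $x\in\mathbb Z$ that is not open.

**(B) Rooks and bishops.** A black rook $R_j$ stands on $(-1,4^j)$ for each $j\ge1$. A white bishop $B_j$ stands on $(0,4^j)$ for each $j\ge2$.

**(C) The guards.** For all $m,n\ge1$, a white pawn stands on $(4m-1,4n-1)$, unless $(4m,4n)$ is a target.

**(D) The kings.** The white king is on $(0,0)$ and a white knight is on $(-7,-3)$. The half-strip $|x|\le2$, $y\le-1$, called the *block*, is filled with black pieces: the king on $(-1,-2)$, a queen on $(1,-2)$, and pawns everywhere else.

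```
 16 |  .  .  .  .  .  .  r  B  .  .  .  .  .  .  .  .  .  .  .  .  .
 15 |  .  .  .  .  .  .  .  .  \  .  P  .  .  .  P  .  .  .  P  .  .
 14 |  .  .  .  .  .  .  .  .  .  \  .  .  .  .  .  .  .  .  .  .  .
 13 |  .  .  .  .  .  .  .  .  .  .  \  .  .  .  .  .  .  .  .  .  .
 12 |  .  .  .  .  .  .  .  .  .  .  .  \  .  .  .  .  .  .  .  .  .
 11 |  .  .  .  .  .  .  .  .  .  .  P  .  \  .  P  .  .  .  P  .  .
 10 |  .  .  .  .  .  .  .  .  .  .  .  .  .  \  .  .  .  .  .  .  .
  9 |  .  .  .  .  .  .  .  .  .  .  .  .  .  .  \  .  .  .  .  .  .
  8 |  .  .  .  .  .  .  .  .  .  .  .  .  .  .  .  \  .  .  .  .  .
  7 |  .  .  .  .  .  .  .  .  .  .  P  .  .  .  P  .  \  .  P  .  .
  6 |  .  .  .  .  .  .  .  .  .  .  .  .  .  .  .  .  .  \  .  .  .
  5 |  .  .  .  .  .  .  .  .  .  .  .  .  .  .  .  .  .  .  \  .  .
  4 |  .  .  .  .  .  .  r  .  .  .  .  .  .  .  .  .  .  .  .  *  .
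  3 |  .  .  .  .  .  .  .  .  .  .  P  .  .  .  P  .  .  .  .  .  .
  2 |  P  P  P  P  P  P  P  P  P  P  P  .  P  P  P  .  P  P  P  .  P
  1 |  P  P  P  P  P  P  P  P  P  P  P  .  P  P  P  .  P  P  P  .  P
  0 |  .  .  .  .  .  .  .  K  .  .  .  .  .  .  .  .  .  .  .  .  .
 -1 |  .  .  .  .  .  p  p  p  p  p  .  .  .  .  .  .  .  .  .  .  .
 -2 |  .  .  .  .  .  p  k  p  q  p  .  .  .  .  .  .  .  .  .  .  .
 -3 |  N  .  .  .  .  p  p  p  p  p  .  .  .  .  .  .  .  .  .  .  .
 -4 |  .  .  .  .  .  p  p  p  p  p  .  .  .  .  .  .  .  .  .  .  .
    +---------------------------------------------------------------
      -7 -6 -5 -4 -3 -2 -1  0  1  2  3  4  5  6  7  8  9 10 11 12 13
```

*Figure 1. Part of $P$, with white pieces in capitals. The star marks the empty target $t_{12}=(12,4)$, whose guard on $(11,3)$ is omitted. Backslashes mark the empty diagonal from $B_2$ to this target.*

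The idea is that White's knight is two moves from a smothered mate. Black can postpone this only by moving his one free rook $R_i$ to an open file, threatening a back-rank mate. If he chooses a guarded square, a pawn takes the rook and he has no further threats. If he chooses a target $t_{ij}$, White must take with $B_j$, and this frees $R_j$.

We record the properties of the block once. The black king and queen are each surrounded by eight black pawns, and together they protect the five pawns on rank $-1$. No black pawn can advance. The only squares outside the block that its pieces attack are $(\pm3,y)$ with $y\le-2$. In the play considered below, no white piece enters these squares or the block. Hence:

> Black can move only rooks, only a rook can check the white king, and only the knight can check the black king.

## 3. The two mates

Call a position *calm* if Black is to move and it is obtained from $P$ by deleting finitely many rooks and relocating finitely many white pieces within the quadrant $x\ge0$, $y\ge3$. Black has a legal move in any calm position, since a rook can step left.

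**Lemma 3.** *If Black's move in a calm position does not end on an open file, White can force mate in two moves.*

*Proof.* Black has moved a rook, either along a rank $y\ge4$ or along file $-1$. All rooks are therefore on ranks $y\ge2$, none is on an open file, and the wall is intact except possibly at $(-1,2)$. White is not in check, and plays the knight to $(-5,-2)$.

Black is not stalemated, since an unmoved rook can step left. Because of the wall, his next move cannot go below rank $1$, and can reach rank $1$ only at $(-1,1)$. So the pawns on $(0,1)$ and $(-3,1)$ survive, and no rook attacks $(0,0)$ or $(-3,-1)$.

White now plays the knight to $(-3,-1)$, checking the king on $(-1,-2)$. The king cannot move and the knight cannot be captured, so this is mate. ∎

Next we describe the positions of the main line. Take a path $1\to\cdots\to i$, possibly with no steps. Starting from $P$, for each step $k\to l$ of the path, delete $R_k$ and move $B_l$ to $t_{kl}$. Call the result, with Black to move, an *$i$-position*. In particular, $P$ is a $1$-position.

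Every $i$-position is calm and has all its pawns on their initial squares. Since indices increase along the path, it also has the following properties.

**(R)** The rook $R_i$ is alone on its rank. Every other remaining rook has a white bishop immediately to its right.

**(S)** Each bishop $B_k$ stands on a square with $x+y=4^k$, $x<4^i$ and $y\ge4$. If $k>i$, this is its initial square.

**Lemma 4.** *Suppose that $i\to j$ and that Black plays $R_i$ to $t_{ij}$ in an $i$-position. Then White can capture the rook with $B_j$, producing a $j$-position. After any other white move, Black can mate at once.*

*Proof.* **The capture is legal.** By (S), $B_j$ is on $(0,4^j)$, and so shares the diagonal $x+y=4^j$ with $t_{ij}$. The squares between them have $x>0$ and $y>4$, so they could hold only guards or bishops. Guards have $x+y\equiv2\pmod4$, and the other bishops have $x+y\ne4^j$. The path is therefore clear. The white king remains sheltered by the wall, and the result is a $j$-position by definition.

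**No other move stops the rook.** Put $g=4^j-4^i$, so that $g\ge3\cdot4^{j-1}\ge3\cdot4^i\ge12$. Consider the segment

$$
F=\{(g,y):0\le y\le4^i\}.
$$

It lies on an open file, to the right of all the bishops, and is empty except for the rook at its top. We claim that the capture by $B_j$ is the only white move ending on $F$.

- The king and knight are too far away.
- A pawn could enter $F$ only by capturing the rook from $(g\pm1,4^i-1)$. Both squares are above the wall. The left one is empty because $t_{ij}$ is a target, and the right one is empty because guards have $x\equiv3\pmod4$.
- By (S), the two diagonals through $B_k$ are $x+y=4^k$ and $x-y=e$ for some $e<4^i$. On $F$ we have
$$
x-y\ge2\cdot4^i\qquad\text{and}\qquad 4^{j-1}<x+y\le4^j.
$$
So these diagonals meet $F$ only if $k=j$, and then only at $t_{ij}$.

This proves the claim. White also has no check, since after one move the knight still has $x\le-5$. After any other white move, Black can therefore play the rook down $F$ to $(g,0)$.

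**This is mate.** The pawns on rank $1$ were all blocked when White moved, so they are still in place. The black pawns on rank $-1$ are protected. Hence the white king is on $(-1,0)$, $(0,0)$ or $(1,0)$. It has its own pawns on the three squares above it and protected black pawns on the three squares below it.

No other white piece can reach rank $0$ to the right of the king, either on the move just made or on the next:

- The pawns are above rank $0$ and move upward.
- The knight has $x\le-3$ even after two moves.
- The bishops travel on squares with $x+y$ even, while the gaps $(4m,1)$ in the wall have $x+y$ odd, so no bishop can cross rank $1$.

Thus the rook gives check along rank $0$ and can be neither captured nor blocked. A king move along that rank does not escape the check, so White is mated. ∎

## 4. The value

**Proposition 5.** *Every $i$-position $Q$ has a value, and $\alpha_i\le v(Q)\le3+\alpha_i$.*

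*Proof.* We use induction on $\alpha_i$. By (R), only $R_i$ can reach an open file in one move, and it can reach every target $t_{ij}$ on its rank. Black's moves are therefore of three kinds.

1. *The move does not end on an open file.* By Lemma 3, the resulting position has value at most $2$.

2. *$R_i$ moves to a square $(4m,4^i)$, $m\ge1$, that is not a target.* White can capture it with the guard on $(4m-1,4^i-1)$. This gives a calm position in which, by (R), no black move ends on an open file. That position has value at most $2$ by Lemma 3. So the position before the capture has value at most $3$.

3. *$R_i$ moves to a target $t_{ij}$.* By Lemma 4, White can move to a $j$-position $Q_j$, and all other white moves lead to positions with no value. By induction, $Q_j$ has a value and $\alpha_j\le v(Q_j)\le3+\alpha_j$. The position after Black's move thus has value exactly $v(Q_j)+1$, where
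$$
\alpha_j+1\;\le\;v(Q_j)+1\;\le\;3+\alpha_j+1\;\le\;3+\alpha_i.
$$

Every black move leads to a position of value at most $3+\alpha_i$. Hence $v(Q)$ exists and is at most $3+\alpha_i$. A move of the third kind is available for every $j$ with $i\to j$, so (2) gives $v(Q)\ge\alpha_i$. ∎

*Proof of Theorems 1 and 2.* Since $\alpha$ is infinite, $3+\alpha=\alpha$. Applying Proposition 5 to the $1$-position $P$ gives $v(P)=\alpha$.

The position has infinitely many pieces, and it depends on the list $(\alpha_j)$ only through the set of targets. A square $(x,y)$ is a target exactly when $y=4^i$ and $x+y=4^j$ for some $i\to j$. So $P$ is computable whenever the relation $\to$ is decidable.

For $\alpha=\omega^4$ with the list (1), we have $1\to j$ for all $j\ge2$. For $2\le i<j$, we decide whether $i\to j$ by comparing the exponent quadruples $(a,b,c,d)$ of $i$ and $j$ lexicographically. This proves Theorem 1.

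For an arbitrary infinite computable ordinal $\alpha$, take a computable well-order of $\{0,1,2,\dots\}$ of type $\alpha$. For $j\ge2$, let $\alpha_j$ be the place in that order of the exponent of $2$ in $j$. Every ordinal below $\alpha$ is then listed infinitely often, and $\to$ is decidable. This proves Theorem 2. ∎

## References

[1] M. Bolan and A. Tsevas, *Universality of Infinite Chess*, arXiv:2602.14277 (2026).

[2] C. D. A. Evans and J. D. Hamkins, *Transfinite game values in infinite chess*, Integers **14** (2014), Paper G2. arXiv:1302.4377.

[3] C. D. A. Evans, J. D. Hamkins and N. L. Perlmutter, *A position in infinite chess with game value $\omega^4$*, Integers **17** (2017), Paper G4. arXiv:1510.08155.
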